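\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{calculation}[theorem]{Calculation}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kw}{\mathsf{K}_{w}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\End}{\operatorname{End}}
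\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\newcommand{\xto}{\xrightarrow}
\numberwithin{equation}{section}

\begin{document}

\title{Reconstructing triangulated categories from higher conflations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cluster tilting subcategory, $(n+2)$-angulated category, $n$-exangulated category, $n$-extension closed, weight complex, higher homological algebra}

\begin{abstract}
Let $n\geq2$. We show that a triangulated category with an $n$-cluster tilting subcategory without small negative extensions is determined, up to an ideal of cube zero, by the conflations with $n+2$ terms in that subcategory. In particular these sequences determine the objects, their suspensions, and which triples of objects form distinguished triangles. No enhancement, ground field or finiteness is assumed, and for $n=2$ the condition on negative extensions is empty. We deduce that an $(n+2)$-angulated category determines its ambient triangulated category modulo the nilpotent ideal of ghosts. This answers a question of Kvamme positively up to that ideal, and an example shows that the ideal cannot be dropped. We also obtain an Auslander--Iyama correspondence for triangulated categories which need not be algebraic.
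\end{abstract}

\maketitle

\section*{Introduction}

Higher homological algebra replaces a category by an $n$-cluster tilting subcategory, and it replaces short exact sequences or triangles by sequences with $n+2$ terms. The $n$-exangulated categories of Herschend, Liu and Nakaoka \cite{HLN21} describe such sequences without reference to an ambient category. Klapproth showed that this structure passes to all $n$-extension closed subcategories \cite[Theorem 3.3]{Kla22}. A basic question is how much of the ambient category the structure remembers.

For exact categories nothing is lost. An $n$-exangulated category with monic inflations and epic deflations is determined by its class of conflations \cite[Theorem 4.11]{Kla22}. Kvamme proved that, under weak idempotent completeness, these conflations determine the ambient exact category \cite[Theorem A]{Kva25}. He asked whether an $(n+2)$-angulated category likewise determines its ambient triangulated category \cite[Question 3]{Kva25}.

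The known results in this direction use enhancements. Jasso and Muro reconstruct Hom-finite algebraic triangulated categories over a perfect field from an $n\ZZ$-cluster tilting object \cite{JM22}. Tomonaga reconstructs a pretriangulated dg category from a cluster tilting dg subcategory \cite[Theorem 3.3]{Tom26}. Silberberg \cite{Sil26} and Zhang--Zhou--Zhu \cite{ZZZ26} compare an algebraic ambient category with a category of $n$-term complexes. Their comparison concerns the triangles which are exact relative to the subcategory. However, triangulated categories without enhancements exist \cite{MSS07}, even finite ones over algebraically closed fields \cite{DM26,HL26}.

We work without enhancements and treat all triangles. A \emph{conflation} in a triangulated category consists of the first two morphisms of a distinguished triangle. An \emph{$n$-conflation} in a subcategory $\cM$ is a complex $G_{n+1}\to\dots\to G_0$ in $\cM$ which is obtained by splicing $n$ conflations. Following \cite{IO13}, an $n$-cluster tilting subcategory $\cM\subseteq\cT$ has the \emph{vosnex property} if $\cT(\cM,\Sigma^{-i}\cM)=0$ for $1\leq i\leq n-2$. This always holds for $n=2$, so the following theorem applies to every triangulated category with a $2$-cluster tilting subcategory. It also holds if $\Sigma^n\cM=\cM$.

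\begin{introtheorem}[See Theorem~\ref{thm:main} and Corollary~\ref{cor:objects}]\label{A}
Let $n\geq2$. For $r=1,2$ let $\cM_r$ be an $n$-cluster tilting subcategory with the vosnex property in a triangulated category $\cT_r$. Every additive equivalence $\cM_1\to\cM_2$ which preserves and reflects $n$-conflations extends to an equivalence
\[
\cT_1/\cW_1\longrightarrow\cT_2/\cW_2
\]
which preserves and reflects the images of conflations. The ideal $\cW_r$ depends only on $\cM_r\subseteq\cT_r$ and satisfies $\cW_r^3=0$. If $n=2$ or $\Sigma^n\cM_r=\cM_r$, then $\cW_r^2=0$.
\end{introtheorem}

It follows that $\cT_1$ and $\cT_2$ have the same objects, and that the same triples of objects form distinguished triangles. Hence they have the same thick subcategories and the same Rouquier dimension. In the Hom-finite Krull--Schmidt case they also have the same dimensions of morphism spaces and the same Auslander--Reiten triangles.

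The reconstruction is explicit. The quotient $\cT/\cW$ is the category of $n$-term complexes in $\cM$ modulo Bondarko's weak homotopy relation, and the functor to it is modelled on his weak weight complex functor \cite{Bon10}. The main new point is the following description of the triangles.

\begin{introtheorem}[See Theorem~\ref{thm:recognition}]\label{B}
Two weak homotopy classes $A\to B\to C$ of chain maps between $n$-term complexes in $\cM$ come from a conflation of $\cT$ if and only if they have representatives $a$ and $b$, and there is a null-homotopy of $ba$, such that the total complex of $A\to B\to C$ is an $n$-conflation.
\end{introtheorem}

For algebraic $2$-Calabi--Yau categories such a statement is suggested by Palu's description of the ambient category through $\mathsf K^b(\cM)$ \cite{Pal09}. Without an enhancement we cannot totalise complexes functorially. We use Neeman's good morphisms of triangles \cite{Nee91} instead, one degree at a time.

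Our proofs do not need $\cM$ to be cluster tilting. In Section~\ref{sec:ext} we show that a rigid $n$-extension closed subcategory has a largest ambient category, to which Theorem~\ref{A} extends. For $(n+2)$-angulated categories we can also control the suspension functor and the third morphism of a triangle. Call a morphism $f$ a \emph{ghost} if $\cT(\Sigma^i\cM,f)=0$ for all $i\in\ZZ$. If $\Sigma^n\cM=\cM$, the ghosts form an ideal $\cG$ with $\cG^n=0$.

\begin{introtheorem}[See Theorem~\ref{thm:ghost} and Proposition~\ref{prop:example}]\label{C}
For $r=1,2$ let $\cM_r\subseteq\cT_r$ be $n\ZZ$-cluster tilting. Every equivalence $\cM_1\to\cM_2$ of $(n+2)$-angulated categories extends to an equivalence $\cT_1/\cG_1\to\cT_2/\cG_2$ which commutes with the suspensions and matches the images of the distinguished triangles. There need not be a triangle equivalence $\cT_1\to\cT_2$, even if both categories are algebraic and Hom-finite.
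\end{introtheorem}

Finally, we combine Theorem~\ref{A} with the existence theorem of Jasso and Muro. The result says that, in the setting of their correspondence, a category without an enhancement differs from an algebraic one only by an ideal of square zero.

\begin{introtheorem}[See Theorem~\ref{thm:AI}]\label{D}
Let $n\geq2$ and let $\cT$ be a Hom-finite, idempotent complete triangulated category over a field $k$. Suppose that $\cT$ has a basic $n\ZZ$-cluster tilting object whose endomorphism algebra $\Lambda$ has no simple block. Then $\Lambda$ determines $\cT/\cW$ together with the images of all conflations. If $k$ is perfect, these data also arise from an algebraic triangulated category.
\end{introtheorem}

\section{Conventions and notation}

Subcategories are full and closed under isomorphisms and finite direct sums. For subcategories $\mathcal X$ and $\mathcal Y$ of a triangulated category, $\mathcal X*\mathcal Y$ consists of the middle terms of conflations $X\to E\to Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This operation is associative.

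A functorially finite subcategory $\cM$ of a triangulated category $\cT$ is \emph{$n$-cluster tilting} if
\begin{align*}
\cM&=\{X\mid\cT(\cM,\Sigma^iX)=0\text{ for }0<i<n\}\\
&=\{X\mid\cT(X,\Sigma^i\cM)=0\text{ for }0<i<n\}.
\end{align*}
It is \emph{$n\ZZ$-cluster tilting} if in addition $\Sigma^n\cM=\cM$. For every $n$-cluster tilting subcategory we have $\cT=\cM*\Sigma\cM*\dots*\Sigma^{n-1}\cM$ by \cite[Theorem 3.1]{IY08}.

The following setup is in force throughout.

\begin{setup}\label{setup}
Let $n\geq2$. Let $\cD$ be a triangulated category and $\cM\subseteq\cD$ a subcategory such that
\[
\cD(\cM,\Sigma^i\cM)=0\qquad\text{for }-(n-2)\leq i\leq n-1,\ i\neq0.
\]
We put $\cU=\cM*\Sigma\cM*\dots*\Sigma^{n-1}\cM$.
\end{setup}

Complexes have terms in $\cM$ and differentials $d_i\colon C_i\to C_{i-1}$. They are bounded and vanish in negative degrees. A complex has \emph{length at most $m$} if it vanishes above degree $m$. It is \emph{short} if it has length at most $n-1$. We define $A[1]$ by $A[1]_i=A_{i-1}$, without changing the sign of the differential. For a chain map $a\colon A\to B$ we put $\Cone(a)_i=B_i\oplus A_{i-1}$, with differential
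\[
\sm{d&(-1)^ia_i\\0&d}\colon B_{i+1}\oplus A_i\longrightarrow B_i\oplus A_{i-1}.
\]
The inclusion $\iota\colon B\to\Cone(a)$ and the projection $\pi\colon\Cone(a)\to A[1]$ are chain maps.

\begin{definition}
A \emph{tower} $X_\bullet$ over a complex $C$ is a family of distinguished triangles
\[
X_{i+1}\xto{u_i}C_i\xto{p_i}X_i\xto{w_i}\Sigma X_{i+1}\qquad(i\geq0)
\]
with $u_ip_{i+1}=d_{i+1}$ for all $i$ and $X_i=0$ for large $i$. Its \emph{total object} is $X_0$. Its length is that of $C$, and it is \emph{short} if $C$ is short.

A \emph{morphism of towers} $X_\bullet\to Y_\bullet$ over a chain map $c$ is a family $f_i\colon X_i\to Y_i$ such that each $(f_{i+1},c_i,f_i)$ is a morphism of triangles. In this situation we say that $f_0$ is \emph{related} to $c$.
\end{definition}

We often omit the indices of $u$, $p$ and $w$. The relation between $f_0$ and $c$ is compatible with sums and composition. An object lies in $\cU$ if and only if it is the total object of a short tower. If $X_\bullet$ has length at most $m$, then $X_i$ is the total object of a tower of length at most $m-i$. Moreover $p_m$ is invertible, and we put
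\begin{equation}\label{eq:omega}
\omega=\Sigma^m(p_m^{-1})\circ\Sigma^{m-1}w_{m-1}\circ\dots\circ w_0\colon X_0\longrightarrow\Sigma^mC_m.
\end{equation}
This morphism is natural for morphisms of towers. By the octahedral axiom its fibre lies in $C_0*\Sigma C_1*\dots*\Sigma^{m-1}C_{m-1}$.

We extend every tower by $C_{-1}=0$, $X_{-1}=\Sigma X_0$ and $w_{-1}=\id$. Reindexing then gives a tower $X_\bullet[1]$ over $C[1]$ with total object $\Sigma X_0$.

\begin{definition}
An \emph{$n$-conflation} is a complex of length at most $n+1$ which admits a tower with total object $0$.
\end{definition}

The octahedral axiom will be used in its usual form and in the following one.

\begin{lemma}\label{lem:cartesian}
Let $Y'\xto{j}Z'\xto{q}X\xto{\partial}\Sigma Y'$ and $Y'\xto{u}B\xto{p}Y\xto{w}\Sigma Y'$ be distinguished triangles. Call a pair $\beta\colon Z'\to B$, $\varphi\colon X\to Y$ \emph{cartesian} if $(\id,\beta,\varphi)$ is a morphism of triangles and
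\[
Z'\xto{\sm{\beta\\q}}B\oplus X\xto{\sm{p&-\varphi}}Y\xto{\Sigma j\circ w}\Sigma Z'
\]
is distinguished. Every $\beta$ with $\beta j=u$ belongs to a cartesian pair. So does every $\varphi$ with $w\varphi=\partial$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.8]{Nee91}, applied after a rotation in the second case, the missing component can be chosen so that the mapping cone of $(\id,\beta,\varphi)$ is distinguished. This mapping cone is the direct sum of a contractible triangle and the displayed one, see the proof of \cite[Lemma 1.4.3]{Nee01}.
\end{proof}

\section{Towers and weak homotopy}

Recall Setup~\ref{setup}. The first two lemmas are standard, compare \cite{KR07,IY08}.

\begin{lemma}\label{lem:vanishing}
Let $X_\bullet$ be a tower of length at most $m$ and let $M\in\cM$.
\begin{enumerate}
\item If $m\leq n-1$, then every morphism $M\to X_0$ factors through $p_0$.
\item If $m\leq n-2$, then $\cD(\Sigma X_1,M)=0$. Hence a morphism $X_0\to M$ is determined by its composite with $p_0$.
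\end{enumerate}
In a short tower, \emph{(1)} applies to every $p_i$, and \emph{(2)} applies to every $p_i$ with $i\geq1$.
\end{lemma}

\begin{proof}
The object $\Sigma X_1$ lies in $\Sigma\cM*\dots*\Sigma^m\cM$.
\end{proof}

\begin{lemma}\label{lem:lifting}
\leavevmode
\begin{enumerate}
\item Every short complex admits a tower.
\item Every chain map between short complexes underlies a morphism between any given towers over them. In particular, two towers over a short complex are isomorphic over the identity.
\item If $X_\bullet$ is any tower and $Y_\bullet$ is a short tower, then every morphism $X_0\to Y_0$ extends to a morphism of towers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose the triangles with indices greater than $i$ have been constructed. We have $d_{i+1}u_{i+1}p_{i+2}=0$, so $d_{i+1}u_{i+1}=0$ by Lemma~\ref{lem:vanishing}(2). Thus $d_{i+1}=u_ip_{i+1}$ for some $u_i$. Complete $u_i$ to a triangle.

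(2) Suppose $f_{i+1}$ has been constructed. The morphisms $uf_{i+1}$ and $c_iu$ agree after composition with $p_{i+1}$, so they are equal by Lemma~\ref{lem:vanishing}(2). Complete them to a morphism of triangles.

(3) Suppose $f_i$ has been constructed. By Lemma~\ref{lem:vanishing}(1) there is $c_i$ with $pc_i=f_ip$. Complete $(c_i,f_i)$ to a morphism of triangles.
\end{proof}

\begin{definition}[{See \cite[Section 3.1]{Bon10}}]
A chain map $c\colon C\to C'$ is \emph{weakly null} if each $c_i$ has the form $ds_i+t_{i-1}d$, with $s_i\colon C_i\to C'_{i+1}$ and $t_{i-1}\colon C_{i-1}\to C'_i$. The weakly null chain maps form an ideal. We denote by $\Kw(\cM)$ the category of short complexes modulo this ideal.
\end{definition}

\begin{lemma}\label{lem:weak}
Let $X_\bullet$ and $Y_\bullet$ be short towers over $C$ and $C'$. A chain map $C\to C'$ is related to $0\colon X_0\to Y_0$ if and only if it is weakly null.
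\end{lemma}

\begin{proof}
Let $i\geq1$ and $b\colon C_{i-1}\to C'_i$. Consider the family which is $pbu\colon X_i\to Y_i$ at index $i$ and zero elsewhere. It is a morphism of towers over each of the following chain maps.
\begin{enumerate}[label=(\roman*)]
\item The chain map with components $bd$ in degree $i$, $db$ in degree $i-1$, and zero elsewhere.
\item Provided $dbd=0$, the chain map with component $bd$ in degree $i$ and zero elsewhere.
\end{enumerate}
Indeed, consecutive morphisms in a triangle compose to zero, and this gives all required identities except $dbu=0$ in case (ii). That identity follows from $dbd=0$ by Lemma~\ref{lem:vanishing}(2).

Let $c$ be weakly null. After subtracting chain maps of type (i) we may assume $c_i=b_{i-1}d$ for all $i$. Since $c$ is a chain map, $db_{i-1}d=0$. So $c$ is a sum of chain maps of type (ii), and it is related to $0$.

Conversely, let $f_\bullet$ be a morphism of towers over $c$. Suppose that $f_0,\dots,f_i$ and $c_0,\dots,c_{i-1}$ vanish. Then $pc_i=0$, so $c_i$ factors through $u\colon Y_{i+1}\to C'_i$. By Lemma~\ref{lem:vanishing}(1) we get $c_i=db$ for some $b\colon C_i\to C'_{i+1}$. Subtracting a morphism of type (i), we may assume $c_i=0$. Next, $\Sigma f_{i+1}\circ w=wf_i=0$, so $f_{i+1}$ factors through $u\colon X_{i+1}\to C_i$. By Lemma~\ref{lem:vanishing}(1) we get $f_{i+1}=pb'u$ for some $b'$. From $uf_{i+1}=c_iu=0$ we obtain $db'd=0$. Subtracting a morphism of type (ii), we may assume $f_{i+1}=0$. By induction, if $f_0=0$, then $c$ is a sum of chain maps of types (i) and (ii).
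\end{proof}

Choose a short tower for each object of $\cU$, using the trivial tower for objects of $\cM$. By Lemmas~\ref{lem:lifting}(3) and~\ref{lem:weak}, the chain maps related to a given morphism form exactly one weak homotopy class. We obtain an additive functor
\[
t\colon\cU\longrightarrow\Kw(\cM).
\]
Other choices of towers give an isomorphic functor, as one sees by lifting identity morphisms. So the kernel $\cW$ of $t$ does not depend on the choices. It consists of the morphisms which are related to the zero chain map.

\begin{proposition}\label{prop:quotient}
The functor $t$ induces an equivalence $\cU/\cW\to\Kw(\cM)$. We have $\cW^3=0$. If $n=2$ or $\cD(\Sigma^{n-1}\cM,\cM)=0$, then $\cW^2=0$.
\end{proposition}

\begin{proof}
The functor $t$ is dense and full by Lemma~\ref{lem:lifting}(1) and (2).

Let $f_\bullet\colon X_\bullet\to Y_\bullet$ and $g_\bullet\colon Y_\bullet\to Z_\bullet$ be morphisms of short towers over zero chain maps. Let $i\geq0$ and suppose $g_{i+1}f_{i+1}=0$, which is true for large $i$. As $f_ip=0$, we can write $f_i=\alpha w$ with $\alpha\colon\Sigma X_{i+1}\to Y_i$. Then $(w\alpha-\Sigma f_{i+1})w=0$. By Lemma~\ref{lem:vanishing}(1) this gives $w\alpha=\Sigma(f_{i+1}+pbu)$ for some $b$. Since $g_{i+1}p=0$, we find
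\[
wg_i\alpha=\Sigma g_{i+1}\circ w\alpha=\Sigma(g_{i+1}f_{i+1})=0.
\]
Hence $g_i\alpha$ factors through the morphism $p_i$ of $Z_\bullet$, whose source lies in $\cM$.

For $i\geq1$ we have $\cD(\Sigma X_{i+1},\cM)=0$, and therefore $g_if_i=0$. The same holds for $i=0$ if $\cD(\Sigma^{n-1}\cM,\cM)=0$. In general, $g_0f_0$ factors through $p_0$. Every morphism in $\cW$ vanishes on $p_0$, so $\cW^3=0$.

If $n=2$, then $p_1$ is invertible and $f_1=0$. So $wf_0=0$, and $f_0$ already factors through $p_0$. Thus $g_0f_0=0$.
\end{proof}

\section{Triangles of towers}

We now compare cones of morphisms with cones of chain maps. Towers over long complexes are not unique, and morphisms do not always lift to them. We will therefore prescribe the tower over the cone and construct one of the other towers from it.

\begin{definition}\label{def:triangle}
A \emph{triangle of towers} over a chain map $a\colon A\to B$ consists of towers $X_\bullet$, $Y_\bullet$, $Z_\bullet$ over $A$, $B$, $\Cone(a)$, and of morphisms of towers
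\[
X_\bullet\xto{f_\bullet}Y_\bullet\xto{j_\bullet}Z_\bullet\xto{q_\bullet}X_\bullet[1]
\]
over $a$, $\iota$, $\pi$. We require that $(f_0,j_0,q_0)$ is a distinguished triangle, and that $f_0q_1=p_0u_0$ as morphisms $Z_1\to Y_0$. Here $u_0\colon Z_1\to B_0$ belongs to $Z_\bullet$ and $p_0\colon B_0\to Y_0$ belongs to $Y_\bullet$.
\end{definition}

The following lemma constructs one level of such a triangle.

\begin{lemma}\label{lem:step}
Suppose we are given distinguished triangles
\begin{align*}
&Y_{i+1}\xto{u}B_i\xto{p}Y_i\xto{w}\Sigma Y_{i+1},\tag{$Y$}\\
&X_i\xto{u}A_{i-1}\xto{p}X_{i-1}\xto{w}\Sigma X_i,\tag{$X$}\\
&Y_{i+1}\xto{j_{i+1}}Z_{i+1}\xto{q_{i+1}}X_i\xto{\partial_{i+1}}\Sigma Y_{i+1},\tag{$\Delta_{i+1}$}
\end{align*}
a cartesian pair $(\beta_i,\varphi_i)$ for $(\Delta_{i+1})$ and $(Y)$, and a distinguished triangle
\begin{equation*}
Z_{i+1}\xto{\tilde u=\sm{\beta_i\\uq_{i+1}}}B_i\oplus A_{i-1}\xto{\tilde p}Z_i\xto{\tilde w}\Sigma Z_{i+1}.\tag{$Z$}
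\end{equation*}
Then there is a distinguished triangle
\begin{equation*}
Y_i\xto{j_i}Z_i\xto{q_i}X_{i-1}\xto{\partial_i=-\Sigma\varphi_i\circ w}\Sigma Y_i\tag{$\Delta_i$}
\end{equation*}
such that $(j_{i+1},\iota,j_i)\colon(Y)\to(Z)$ and $(q_{i+1},\pi,q_i)\colon(Z)\to(X)$ are morphisms of triangles, and $j_i\varphi_i=-\tilde p\sm{0\\u}$.
\end{lemma}

\begin{proof}
Write $\tilde u$ as the composite
\[
Z_{i+1}\xto{\sm{\beta_i\\q_{i+1}}}B_i\oplus X_i\xto{\id\oplus u}B_i\oplus A_{i-1}.
\]
The first morphism lies in the triangle of Lemma~\ref{lem:cartesian}. The second lies in the direct sum of $(X)$ and a trivial triangle. The octahedral axiom gives a distinguished triangle $(j_i,q_i,\partial_i)$ with $\partial_i=\Sigma\sm{p&-\varphi_i}\circ\sm{0\\w}$ and
\begin{align*}
j_i\sm{p&-\varphi_i}&=\tilde p\,(\id\oplus u),&\tilde wj_i&=\Sigma j_{i+1}\circ w,\\
q_i\tilde p&=\sm{0&p},&\sm{0\\w}q_i&=\Sigma\sm{\beta_i\\q_{i+1}}\circ\tilde w.
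\end{align*}
We also have $\tilde uj_{i+1}=\iota u$ and $\pi\tilde u=uq_{i+1}$. These identities contain all the claims.
\end{proof}

\begin{lemma}\label{lem:assemble}
Let $X_\bullet$ and $Y_\bullet$ be towers over $A$ and $B$. Suppose the data and the conclusion of Lemma~\ref{lem:step} are given for every $i\geq0$, with $Z_i=0$ for large $i$. Put
\[
f_i=(-1)^i\varphi_i\qquad\text{and}\qquad a_i=(-1)^i\beta_i\tilde p_{i+1}\sm{0\\\id}.
\]
Then $a$ is a chain map, and these data form a triangle of towers over $a$.
\end{lemma}

\begin{proof}
Put $a'_i=(-1)^ia_i$. From $\tilde p\iota=j_{i+1}p$, $\beta_ij_{i+1}=u$ and $q_{i+1}\tilde p=p\pi$ we get $\tilde u_i\tilde p_{i+1}=\sm{d&a'_i\\0&d}$. This is a differential, so $a$ is a chain map and $Z_\bullet$ is a tower over $\Cone(a)$. Moreover,
\begin{align*}
\varphi_ip&=\varphi_iq_{i+1}\tilde p\sm{0\\\id}=p\beta_i\tilde p\sm{0\\\id}=pa'_i,\\
u\varphi_{i+1}&=\beta_ij_{i+1}\varphi_{i+1}=-\beta_i\tilde p\sm{0\\u}=-a'_iu,\\
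w\varphi_i&=\partial_{i+1}=-\Sigma\varphi_{i+1}\circ w.
\end{align*}
Hence $f_\bullet$ is a morphism of towers over $a$. We have $\partial_0=-\Sigma f_0$, so $(\Delta_0)$ is the rotation of $(f_0,j_0,q_0)$. Finally, $f_0q_1=p_0\beta_0$ and $\beta_0=\tilde u_0$.
\end{proof}

\begin{proposition}\label{prop:cone}
Let $Y_\bullet$ be a short tower over $B$.
\begin{enumerate}
\item Let $X_\bullet$ be any tower over a complex $A$, and let $X_0\xto{f}Y_0\xto{g}Z\xto{h}\Sigma X_0$ be a distinguished triangle. Then $X_\bullet$ and $Y_\bullet$ belong to a triangle of towers, over some chain map $A\to B$, with $(f_0,j_0,q_0)=(f,g,h)$.
\item Let $a\colon A\to B$ be any chain map, and let $Z_\bullet$ be any tower over $\Cone(a)$. Then $Y_\bullet$ and $Z_\bullet$ belong to a triangle of towers over $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Extend $f$ to a morphism of towers $f_\bullet$ by Lemma~\ref{lem:lifting}(3), and put $\varphi_i=(-1)^if_i$. Let $(\Delta_0)$ be the triangle $(g,h,-\Sigma f)$. For $i\geq0$ choose a distinguished triangle $(\Delta_{i+1})$ with third morphism
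\[
\partial_{i+1}=w\varphi_i=-\Sigma\varphi_{i+1}\circ w.
\]
By Lemma~\ref{lem:cartesian} we can complete $\varphi_i$ to a cartesian pair $(\beta_i,\varphi_i)$. Choose a triangle $(Z)$ and apply Lemma~\ref{lem:step}. The resulting triangle has the same third morphism as $(\Delta_i)$. So it is isomorphic to $(\Delta_i)$ by an isomorphism which is the identity on $Y_i$ and $X_{i-1}$. After transporting $(Z)$ along this isomorphism, we may assume it equals $(\Delta_i)$. Now apply Lemma~\ref{lem:assemble}. The chain map obtained there may differ from the one we started with.

(2) We construct $X_\bullet$ and the triangles $(\Delta_i)$ by descending induction, starting with zero objects. Suppose we have $(\Delta_{i+1})$ and $p\colon A_i\to X_i$ with $j_{i+1}p=\tilde p\iota$ and $q_{i+1}\tilde p=p\pi$. Write the given morphism $\tilde u\colon Z_{i+1}\to B_i\oplus A_{i-1}$ as $\sm{\beta_i\\\gamma}$. Then
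\[
\tilde uj_{i+1}p=\tilde u\tilde p\iota=\iota d=\iota up.
\]
Since $Y_\bullet$ is short, Lemma~\ref{lem:vanishing}(2) gives $\beta_ij_{i+1}=u$ and $\gamma j_{i+1}=0$. Hence $\gamma=uq_{i+1}$ for some $u\colon X_i\to A_{i-1}$. We have $up\pi=\gamma\tilde p=d\pi$, and so $up=d$.

Complete $u$ to a triangle $(X)$. For $i=0$ take $X_0\to0\to\Sigma X_0\xto{\id}\Sigma X_0$. Complete $\beta_i$ to a cartesian pair. Lemma~\ref{lem:step}, applied with the given triangle $(Z)$, yields $(\Delta_i)$ and continues the induction. The chain map in Lemma~\ref{lem:assemble} is the given one, because it is read off from the differential of $\Cone(a)$.
\end{proof}

\section{The reconstruction theorem}

\begin{definition}
Let $A$, $B$ and $C$ be short complexes. Chain maps $a\colon A\to B$ and $b\colon B\to C$ form an \emph{exact pair} if there is a chain map $e\colon\Cone(a)\to C$ such that $e\iota=b$ and $\Cone(e)$ is an $n$-conflation.
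\end{definition}

To give $e$ with $e\iota=b$ is, up to signs, to give a null-homotopy of $ba$. The complex $\Cone(e)$ is the associated total complex. It has terms $C_i\oplus B_{i-1}\oplus A_{i-2}$ and length at most $n+1$. For $n=2$ it reads
\[
A_1\longrightarrow B_1\oplus A_0\longrightarrow C_1\oplus B_0\longrightarrow C_0.
\]

\begin{theorem}\label{thm:recognition}
Let $X$, $Y$ and $Z$ be the total objects of short towers over $A$, $B$ and $C$. Two morphisms $A\to B\to C$ in $\Kw(\cM)$ are induced by a conflation $X\to Y\to Z$ if and only if they are represented by an exact pair.
\end{theorem}

\begin{proof}
Let $X\xto{f}Y\xto{g}Z\xto{h}\Sigma X$ be distinguished. Proposition~\ref{prop:cone}(1) gives a chain map $a$ related to $f$. It also gives a tower $Z_\bullet$ over $\Cone(a)$ with total object $Z$, such that $g$ is related to $\iota$. Apply Proposition~\ref{prop:cone}(1) again, now to the triangle $Z\xto{\id}Z\to0\to\Sigma Z$. Use $Z_\bullet$ for the source and the short tower over $C$ for the target. We obtain a chain map $e\colon\Cone(a)\to C$ related to $\id_Z$, and a tower over $\Cone(e)$ with total object $0$. So $(a,e\iota)$ is an exact pair, and $g$ is related to $e\iota$.

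Conversely, let $(a,e\iota)$ be an exact pair. Choose a tower over $\Cone(e)$ with total object $0$. Proposition~\ref{prop:cone}(2), applied to $e$, gives a tower $Z_\bullet$ over $\Cone(a)$ and a morphism $\theta\colon Z_0\to Z$ related to $e$. The cone of $\theta$ is zero, so $\theta$ is invertible. Now apply Proposition~\ref{prop:cone}(2) to $a$ and the tower $Z_\bullet$. We obtain a tower over $A$ and a distinguished triangle $(f_0,j_0,q_0)$. By Lemma~\ref{lem:lifting}(2) we may identify this tower with the given tower of $X$. Then
\begin{equation}\label{eq:triangle}
X\xto{f_0}Y\xto{\theta j_0}Z\xto{q_0\theta^{-1}}\Sigma X
\end{equation}
is distinguished, and its first two morphisms are related to $a$ and $e\iota$.
\end{proof}

\begin{theorem}\label{thm:main}
For $r=1,2$ let $\cM_r\subseteq\cD_r$ be as in Setup~\ref{setup}. Let $\phi\colon\cM_1\to\cM_2$ be an additive equivalence which preserves and reflects $n$-conflations. Then $\phi$ extends to an equivalence
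\[
\Phi\colon\cU_1/\cW_1\longrightarrow\cU_2/\cW_2.
\]
A sequence $X\to Y\to Z$ in $\cU_1/\cW_1$ is the image of a conflation if and only if $\Phi X\to\Phi Y\to\Phi Z$ is.
\end{theorem}

\begin{proof}
The functor $\phi$ induces an equivalence $\Kw(\cM_1)\to\Kw(\cM_2)$ and matches the exact pairs. Apply Proposition~\ref{prop:quotient} and Theorem~\ref{thm:recognition}.
\end{proof}

Concretely, if $X$ has a short tower over $C$, then $\Phi X$ is the total object of a tower over $\phi C$. If $\cM_r$ is $n$-cluster tilting, then $\cU_r=\cD_r$. So Theorems~\ref{A} and~\ref{B} are proved.

\begin{corollary}\label{cor:objects}
In Theorem~\ref{thm:main} suppose that $\cM_r$ is $n$-cluster tilting in $\cT_r=\cD_r$ for $r=1,2$.
\begin{enumerate}
\item The functor $\Phi$ induces a bijection on isomorphism classes of objects which commutes with direct sums and with $\Sigma$. There is a conflation with terms $X,Y,Z$ if and only if there is one with terms $\Phi X,\Phi Y,\Phi Z$. In particular, $\cT_1$ and $\cT_2$ have isomorphic lattices of extension closed subcategories and of thick subcategories, and they have the same Rouquier dimension.
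\item Suppose that the $\cT_r$ and $\phi$ are linear over a field and that $\cM_1$ is Hom-finite. Then $\dim\cT_1(X,Y)=\dim\cT_2(\Phi X,\Phi Y)<\infty$ for all $X$ and $Y$. If the $\cT_r$ are idempotent complete, the bijection also matches the terms of the Auslander--Reiten triangles.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A morphism which is invertible modulo a nilpotent ideal is invertible. This gives the bijection. An object $Z$ is isomorphic to $\Sigma X$ if and only if $X\to0\to Z$ is a conflation. The remaining claims follow from Theorem~\ref{thm:main}.

(2) Write $\cT$ for either category. Let $M\in\cM$ and let $Y$ have a short tower over $C'$. By Lemma~\ref{lem:vanishing}(1), the space $\cT(M,Y)$ is the cokernel of $\cM(M,C'_1)\to\cM(M,C'_0)$. So it is finite-dimensional. Also $\cW(M,Y)=0$. This proves the formula for $X\in\cM$.

Now let $X=X_0$ have a short tower over $C$. Let $\rho(Y)$ be the rank of the map $\cT(X,Y)\to\cT(C_0,Y)$. This rank can be computed in $\cT/\cW$, so it is preserved by $\Phi$. The long exact sequence of the triangle $X_1\to C_0\to X\to\Sigma X_1$ gives
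\[
\dim\cT(X,Y)=\rho(Y)+\rho(\Sigma^{-1}Y)+\dim\cT(X_1,\Sigma^{-1}Y)-\dim\cT(C_0,\Sigma^{-1}Y).
\]
The formula follows from (1), by induction on the length of the tower.

For a conflation $X\to Y\to Z$ let $F$ be the cokernel of $\cT(-,Y)\to\cT(-,Z)$. Then
\[
\dim F(V)+\dim F(\Sigma V)=\dim\cT(V,X)-\dim\cT(V,Y)+\dim\cT(V,Z).
\]
Summing over the indecomposable objects $V$, we see that corresponding conflations give functors $F$ of the same total dimension. Let $X$ and $Z$ be indecomposable. The triangle is an Auslander--Reiten triangle if and only if $F$ is simple, that is, if and only if its total dimension is $\dim\End(Z)/\rad\End(Z)$. This number is preserved, since $\cW$ is nilpotent.
\end{proof}

\section{\texorpdfstring{$n$}{n}-extension closed subcategories}\label{sec:ext}

We keep Setup~\ref{setup}. Call $\cM$ \emph{$n$-extension closed} in $\cD$ if every morphism $M''\to\Sigma^nM'$ with $M',M''\in\cM$ is the morphism $\omega$ of a tower of length at most $n$. Inside an $n\ZZ$-cluster tilting subcategory this is the notion of \cite[Definition 5.2]{Kla22}.

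We say that $\cM$ \emph{resolves} a subcategory $\cB\supseteq\cM$ if every $X\in\cB$ admits conflations
\[
X_{i+1}\to M_i\to X_i\qquad\text{and}\qquad X^i\to M^i\to X^{i+1}\qquad(0\leq i<n)
\]
with terms in $\cB$, where $M_i,M^i\in\cM$, $X_0=X=X^0$ and $X_n=0=X^n$. The next result is a triangulated counterpart of \cite[Theorem C]{Kva25}.

\begin{theorem}\label{thm:ext}
Suppose that $\cM$ is $n$-extension closed in $\cD$, and put
\[
\cB=\{X\in\cD\mid\Sigma^jX\in\cU\text{ for }0\leq j<n\}.
\]
\begin{enumerate}
\item The subcategory $\cB$ is extension closed, and it is the largest subcategory resolved by $\cM$.
\item If both $\cM_r$ in Theorem~\ref{thm:main} are $n$-extension closed, then $\Phi$ restricts to an equivalence $\cB_1/\cW_1\to\cB_2/\cW_2$ which matches the images of conflations.
\item If $\cD(\Sigma^i\cM,\cM)=0$ for all $i>0$, then $\cW$ vanishes on $\cB$.
\end{enumerate}
\end{theorem}

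\begin{proof}
(1) We first show that $\cU$ is extension closed. Put $\cU'=\cM*\dots*\Sigma^{n-2}\cM$. For $0\leq a-b\leq n-2$, every object of $\Sigma^a\cM*\Sigma^b\cM$ is the direct sum of its two end terms. Hence $\cU'*\cM\subseteq\cU'$, and $\cU*\Sigma^b\cM\subseteq\cU$ for $1\leq b<n$. An object of $\Sigma^{n-1}\cM*\cM$ is the fibre of a morphism $M''\to\Sigma^nM'$. By hypothesis it lies in $\cU$. Therefore
\[
\cU*\cM\subseteq\cU'*\cU=\cU'*\cM*\Sigma\cM*\dots*\Sigma^{n-1}\cM\subseteq\cU.
\]
Thus $\cU$ is extension closed, and so is $\cB$. Clearly $\cM\subseteq\cB$.

Let $X\in\cB$ and choose a short tower with total object $X$. Then $X_1\in\cU$, and $\Sigma^jX_1\in\Sigma^{j-1}X*\Sigma^j\cM\subseteq\cU$ for $1\leq j<n$. So $X_1\in\cB$, and inductively all $X_i$ lie in $\cB$.

Since $X\in\Sigma^{1-n}\cU$, there is a conflation $X\to M^0\to X^1$ with $M^0\in\cM$ and $X^1\in\Sigma^{2-n}\cM*\dots*\cM$. We have $\Sigma^{n-1}X^1\in\cU$, and $\Sigma^jX^1\in\Sigma^j\cM*\Sigma^{j+1}X\subseteq\cU$ for $0\leq j<n-1$. So $X^1\in\cB$. Repeating this step shows that $\cM$ resolves $\cB$.

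If $\cM$ resolves $\cB'$, then $\cB'\subseteq\cU$. For $X\in\cB'$ we have $\Sigma^jX\in\Sigma^{j-1}X^1*\Sigma^j\cM$. Induction on $j$ gives $\cB'\subseteq\cB$.

(2) An object $V_0\in\cU$ lies in $\cB$ if and only if there are conflations $V_j\to0\to V_{j+1}$ in $\cU$ for $0\leq j<n-1$. This condition is preserved and reflected by $\Phi$.

(3) A morphism in $\cW(X,Y)$ factors through $\Sigma X_1\in\Sigma\cM*\dots*\Sigma^{n-1}\cM$. If $Y\in\cB$, then $Y\in\Sigma^{1-n}\cM*\dots*\cM$, and so $\cD(\Sigma X_1,Y)=0$.
\end{proof}

Under the hypothesis of (3) the $n$-conflations therefore determine $\cB$ and its conflations with no loss. This agrees with Kvamme's uniqueness theorem for exact categories.

\section{\texorpdfstring{$(n+2)$}{(n+2)}-angulated categories}

In this section $\cM$ is an $n\ZZ$-cluster tilting subcategory of a triangulated category $\cT$. Thus $\cT(\cM,\Sigma^i\cM)=0$ unless $n$ divides $i$, and $\cW^2=0$.

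By \cite[Theorem 1]{GKO13}, $\cM$ is $(n+2)$-angulated with suspension $\Sigma^n$. In our notation the $(n+2)$-angles are the sequences
\[
G_{n+1}\to\dots\to G_0\xto{\delta}\Sigma^nG_{n+1}
\]
such that $G$ has a tower $V_\bullet$ with $V_0=0$ and $\delta=\omega u_0^{-1}$. Here $\omega\colon V_1\to\Sigma^nG_{n+1}$ is the morphism \eqref{eq:omega} of the tower $(V_i)_{i\geq1}$. The $n$-conflations are therefore the conflations of the associated $n$-exangulated category, see \cite[Section 5]{Kla22}.

The ghosts form a $\Sigma$-stable ideal $\cG$. We have $\cG^n=0$ by the usual ghost lemma, since $\cT=\cM*\dots*\Sigma^{n-1}\cM$. For a complex $C$ let $H_i(C)$ be the functor $M\mapsto H_i(\cM(M,C))$ on $\cM$.

\begin{lemma}\label{lem:homology}
Let $X_\bullet$ be a tower of length at most $n$ over $C$ and let $M\in\cM$. For $1\leq i<n$ there are isomorphisms $\cT(\Sigma^iM,X_0)\cong H_i(C)(M)$, natural in $M$ and for morphisms of towers. The same holds for $i=0$ if the tower is short.
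\end{lemma}

\begin{proof}
For $2\leq s<n$ the morphism $w_j$ induces $\cT(\Sigma^sM,X_j)\cong\cT(\Sigma^{s-1}M,X_{j+1})$. Hence $\cT(\Sigma^iM,X_0)\cong\cT(\Sigma M,X_{i-1})$ for $1\leq i<n$. Since $\cT(\Sigma M,C_{i-1})=0$, this group is the kernel of $\cT(M,X_i)\to\cT(M,C_{i-1})$. By Lemma~\ref{lem:vanishing}(1), $\cT(M,X_i)$ is the cokernel of $\cM(M,d_{i+1})$. The last statement also holds for $i=0$ if the tower is short.
\end{proof}

So a morphism is a ghost if and only if the related chain maps between short complexes induce zero on all $H_i$. In particular $\cW\subseteq\cG$.

\begin{theorem}\label{thm:ghost}
For $r=1,2$ let $\cM_r\subseteq\cT_r$ be $n\ZZ$-cluster tilting. Let $\phi\colon\cM_1\to\cM_2$ be an equivalence of $(n+2)$-angulated categories. Then $\Phi$ induces an equivalence $\cT_1/\cG_1\to\cT_2/\cG_2$, and there is a natural isomorphism $\eta\colon\Phi\Sigma\to\Sigma\Phi$ of functors between these quotients with the following property. A triangle $(f,g,h)$ in $\cT_1/\cG_1$ is the image of a distinguished triangle if and only if $(\Phi f,\Phi g,\eta\circ\Phi h)$ is.
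\end{theorem}

\begin{proof}
Use $\phi$ to identify $\cM_1$ with $\cM_2$, together with $\Sigma^n$ and the $(n+2)$-angles. Then $X$ and $\Phi X$ have short towers over the same complex, and $f$ and $\Phi f$ are related to the same chain maps. Lemma~\ref{lem:homology} gives the equivalence modulo ghosts.

Let $X$ and $Z$ have short towers over $A$ and $C$, in either category. Equip $\Sigma X$ with the tower $X_\bullet[1]$. Define the \emph{symbol} of a morphism $h\colon Z\to\Sigma X$ to be the family consisting of
\[
\omega hp_0\colon C_0\to\Sigma^nA_{n-1}
\]
and the maps $H_i(C)\to H_{i-1}(A)$, for $1\leq i<n$, which $h$ induces by Lemma~\ref{lem:homology}. Symbols are expressed in terms of $\cM$ and $\Sigma^n$ alone. They have two properties.
\begin{enumerate}[label=(\alph*)]
\item Morphisms with the same symbol differ by a ghost. For $\cT(\Sigma^iM,-)$ with $1\leq i<n$ this is clear. For $i=0$, every morphism $M\to Z$ factors through $p_0$. Moreover $\cT(M,\omega)$ is injective, because the fibre of $\omega$ lies in $\Sigma\cM*\dots*\Sigma^{n-1}\cM$.
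\item Let $z\colon Z'\to Z$ and $x\colon X\to X'$ be related to chain maps $c$ and $a$. Then the symbol of $\Sigma x\circ h\circ z$ arises from that of $h$ by composing with $c_0$ and $\Sigma^na_{n-1}$, respectively with $H_i(c)$ and $H_{i-1}(a)$.
\end{enumerate}

Now consider either half of the proof of Theorem~\ref{thm:recognition}. It involves a triangle of towers over $a$ and a triangle of towers over $e$. The latter contains an isomorphism $\theta\colon Z_0\to Z$ and a tower $V_\bullet$ over $\Cone(e)$ with $V_0=0$. In the first half $\theta$ is the identity. In both halves the third morphism of the distinguished triangle is $h=q_0\theta^{-1}$, as in \eqref{eq:triangle}. Let $\delta$ be the last morphism of the $(n+2)$-angle given by $V_\bullet$. We claim that the symbol of $h$ is
\begin{equation}\label{eq:symbol}
\bigl(\delta,\ (H_i(\pi)H_i(e)^{-1})_{1\leq i<n}\bigr).
\end{equation}
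The second part follows from the naturality in Lemma~\ref{lem:homology}. For the first part let $q'_1\colon V_1\to Z_0$ belong to the triangle of towers over $e$. By Definition~\ref{def:triangle} we have $\theta q'_1=p_0u_0$. The top terms of $A[1]$, $\Cone(a)$ and $\Cone(e)$ all equal $A_{n-1}$. The naturality of $\omega$ therefore gives
\[
\omega hp_0=\omega q_0\theta^{-1}p_0=\omega q_0q'_1u_0^{-1}=\omega u_0^{-1}=\delta.
\]

Let $(f,g,h)$ be distinguished in $\cT_1$. The first half of the proof of Theorem~\ref{thm:recognition} gives $a$, $e$ and an $(n+2)$-angle $(\Cone(e),\delta)$. This is also an $(n+2)$-angle for $\cT_2$, so it comes from a tower in $\cT_2$. Run the second half with that tower. We obtain a distinguished triangle
\[
\Phi X\xto{f'}\Phi Y\xto{g'}\Phi Z\xto{h'}\Sigma\Phi X
\]
in which $f'$ and $g'$ represent $\Phi f$ and $\Phi g$. By \eqref{eq:symbol}, $h'$ has the same symbol as $h$. The same argument works from $\cT_2$ to $\cT_1$.

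Apply this to $X\to0\to\Sigma X\xto{\id}\Sigma X$. We get an isomorphism $\eta_X\colon\Phi\Sigma X\to\Sigma\Phi X$ with the same symbol as $\id_{\Sigma X}$. By (b), $\eta_X\circ\Phi h$ has the same symbol as $h$ for every $h\colon Z\to\Sigma X$. By (a), $h'$ and $\eta_X\circ\Phi h$ agree modulo ghosts. This proves the statement about triangles. Finally, let $x\colon X\to X'$. By (b), both $\eta_{X'}\circ\Phi\Sigma x$ and $\Sigma\Phi x\circ\eta_X$ have the same symbol as $\Sigma x$. So $\eta$ is natural modulo ghosts.
\end{proof}

Theorem~\ref{thm:main} uses only the conflations of $\cM$, and not the morphisms $\delta$. In the finite case the conflations are already determined by the underlying additive category.

\begin{lemma}\label{lem:finite}
Suppose that $\cT$ is Hom-finite over a field and idempotent complete, and that $\cM=\add M$. Then $\Lambda=\End(M)$ is self-injective and $\Omega^{n+2}$ permutes the non-projective simple $\Lambda$-modules. If $\Lambda$ has no simple block, the class of $n$-conflations in $\cM\simeq\operatorname{proj}\Lambda$ depends only on $\Lambda$ and $n$.
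\end{lemma}

\begin{proof}
The algebra $\Lambda$ is self-injective, and every $(n+2)$-angle extends to an exact doubly infinite complex of projective modules, see \cite[Proposition 2.5]{GKO13}. Let $\sigma$ be the autoequivalence of $\operatorname{mod}\Lambda$ induced by $\Sigma^{-n}$. Completing a presentation of a non-projective simple module $S$ to an $(n+2)$-angle shows that $\Omega^{n+2}S\cong\sigma S$. If $\Lambda$ has no simple block, then no simple module is projective. In that case $\Lambda$ determines the action of $\Sigma^n$ on the isomorphism classes of $\cM$.

By Gaussian elimination, every $(n+2)$-angle is a direct sum of trivial ones and of one whose morphisms all lie in the radical. Hence every $n$-conflation is a direct sum of complexes of three kinds:
\begin{enumerate}[label=(\roman*)]
\item contractible complexes concentrated in degrees $0,\dots,n+1$;
\item complexes $P\to0\to\dots\to0\to\Sigma^nP$;
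\item the parts in degrees $0,\dots,n+1$ of minimal projective resolutions of modules without projective summands.
\end{enumerate}
Conversely, all these complexes are $n$-conflations. For (iii), complete a presentation of the module to an $(n+2)$-angle and remove the trivial summands. These contribute only projective summands to the module presented. The list depends only on $\Lambda$ and $n$.
\end{proof}

\begin{theorem}\label{thm:AI}
Let $k$ be a field. Let $\cT_1$ be a Hom-finite, idempotent complete, $k$-linear triangulated category with a basic $n\ZZ$-cluster tilting object. Suppose that the endomorphism algebra $\Lambda$ of this object has no simple block.
\begin{enumerate}
\item Let $\cT_2$ be another such category with the same algebra $\Lambda$. Then the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:objects} hold for $\cT_1$ and $\cT_2$, and $\cW_1^2=0=\cW_2^2$.
\item If $k$ is perfect, there is an algebraic category $\cT_2$ as in \emph{(1)}.
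\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:finite}.

For (2) we use two known results over a perfect field. First, let $\Lambda$ be a basic self-injective algebra without simple blocks, such that $\Omega^{n+2}$ permutes the simple modules. Then the $(n+2)$-nd syzygy of $\Lambda$ as a bimodule is an invertible bimodule, see \cite[Theorem 1.4]{GSS03} and \cite[Corollary 2.2]{Han20}. Second, every basic self-injective algebra with this last property is the endomorphism algebra of an $n\ZZ$-cluster tilting object in a Hom-finite, idempotent complete, algebraic triangulated category \cite[Theorem A]{JM22}. By Lemma~\ref{lem:finite} these results apply to $\Lambda$.
\end{proof}

It remains to show that one cannot do without a nilpotent ideal. We twist a category of matrix factorisations by a derivation of the ground field. Twisting by derivations was used by Rizzardo and Van den Bergh to construct non-unique enhancements \cite{RV19}.

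Let $k$ be an imperfect field of characteristic $2$. Let $K=k(\sqrt c)$ for a non-square $c\in k$, and let $\partial(x+y\sqrt c)=y$ for $x,y\in k$. This is a derivation of $K$ with $\partial^2=0$. Grade $S=K[[t]]$ by $\ZZ/2$, with $t$ odd, and let $\partial$ act on coefficients. For $\varepsilon\in\{0,1\}$ consider pairs $(N,D)$, where $N$ is a finitely generated graded free $S$-module and $D$ is an odd additive endomorphism of $N$ with
\[
D(sm)=sD(m)+\varepsilon t^3\partial(s)m\qquad\text{and}\qquad D^2=t^4.
\]
The graded $S$-linear maps between such pairs form complexes with differential $f\mapsto Df+fD$. We obtain a $2$-periodic dg category over $k$. It is closed under the parity shift and under the usual mapping cones. So its homotopy category $\cT^\varepsilon$ is an algebraic triangulated category with $\Sigma^2=\id$.

For $0\leq j\leq4$ let $N_j$ have a basis $e,e'$, with $e$ even, such that $De=t^je'$ and $De'=t^{4-j}e$. Put $P=N_1$ and $X=N_2$.

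\begin{proposition}\label{prop:example}
The categories $\cT^0$ and $\cT^1$ are Hom-finite over $k$ and have three indecomposable objects each. In both of them $\add P$ is $2\ZZ$-cluster tilting, and the two resulting $4$-angulated categories are equivalent. There is no equivalence $\cT^0\to\cT^1$ which commutes with the suspension up to natural isomorphism.
\end{proposition}

\begin{proof}
By Calculations~\ref{calc:objects} and~\ref{calc:morphisms}, the indecomposable objects are $P$, $\Sigma P$ and $X\cong\Sigma X$. We have $\cT^\varepsilon(P,\Sigma P)=0$, while $\cT^\varepsilon(P,X)$ and $\cT^\varepsilon(X,P)$ are non-zero. Hence $\add P$ is $2\ZZ$-cluster tilting.

In both cases $\End(P)\cong R=K[x]/(x^2)$. So we obtain two $4$-angulations of $\operatorname{proj}R$ with the identity as suspension. By the proof of Lemma~\ref{lem:finite}, each contains a $4$-angle $(x,x,x,vx)$ for some unit $v\in R$. Multiplication by a unit is an automorphism of the suspension. So up to equivalence we may assume $v=1$ in both cases. Then both contain the $4$-angulation of \cite[Section 3]{BJT16}, which consists of the direct sums of contractible sequences and copies of $(x,x,x,x)$. Nested $4$-angulations coincide by \cite[Proposition 2.5(c)]{GKO13}.

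The object $X$ is the only indecomposable which is isomorphic to its suspension. Since $\End(X)$ is commutative, $\Sigma$ induces an automorphism of $\End(X)$ which is independent of the choice of an isomorphism $X\cong\Sigma X$. By Calculation~\ref{calc:morphisms} this automorphism is trivial for $\varepsilon=0$ and non-trivial for $\varepsilon=1$.
\end{proof}

\appendix
\section{Calculations}

We use the notation introduced before Proposition~\ref{prop:example}.

\begin{calculation}\label{calc:objects}
Every object of $\cT^\varepsilon$ is a direct sum of copies of $P$, $\Sigma P$ and $X$.
\end{calculation}

\begin{proof}
Let $N\neq0$ and let $j$ be maximal with $DN\subseteq t^jN$. Since $D$ commutes with $t$ and $D^2=t^4$, we have $j\leq2$. The map $t^{-j}D$ is $K$-linear modulo $t$. Choose a homogeneous $e$ with $e'=t^{-j}De\notin tN$. Then $e\notin tN$ and $De'=t^{4-j}e$. The elements $e$ and $e'$ are linearly independent modulo $t$. For $j\neq1$ they have different parities. For $j=1$ the map $t^{-1}D$ has square zero modulo $t$, so it has no non-zero eigenvalue.

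Choose a homogeneous $S$-linear map $\varphi\colon N\to S$ with $\varphi(e)=0$ and $\varphi(e')=1$. Put
\[
\psi=t^{-j}(\varphi\circ D+\varepsilon t^3\,\partial\circ\varphi).
\]
Then $\psi$ is $S$-linear, $\psi(e)=1$ and $\psi(e')=0$. So $\ker\varphi\cap\ker\psi$ is a graded complement of $Se\oplus Se'$. If $m$ lies in this complement, then $\varphi(Dm)=0$, and consequently $\psi(Dm)=t^{4-j}\varphi(m)=0$. Thus the complement is stable under $D$.

By induction $N$ is a direct sum of shifts of $N_0$, $N_1$ and $N_2$. The object $N_0$ is contractible, with homotopy $e'\mapsto e$, $e\mapsto0$. Exchanging $e$ and $e'$ gives an isomorphism $\tau\colon X\to\Sigma X$.
\end{proof}

\begin{calculation}\label{calc:morphisms}
We have $\cT^\varepsilon(P,\Sigma P)=0$, and $\cT^\varepsilon(P,X)$ and $\cT^\varepsilon(X,P)$ have dimension $2$ over $k$. Both $\End(P)$ and $\End(X)$ are isomorphic to $K[x]/(x^2)$. The automorphism $f\mapsto\tau^{-1}(\Sigma f)\tau$ of $\End(X)$ is trivial if and only if $\varepsilon=0$.
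\end{calculation}

\begin{proof}
For $j=1,2$ define even $S$-linear endomorphisms $h$ and $h'$ of $N_j$ by
\[
he=t^{j-1}e',\qquad he'=0,\qquad h'e=0,\qquad h'e'=t^{3-j}e.
\]
Both have differential $t^3$, so $s=h+h'$ is a cycle. We have $h^2=0$ and $s^2=hs+sh=t^2$.

First let $\varepsilon=0$. A map $N_j\to N_l$ is the sum of a diagonal and an antidiagonal matrix, and the differential exchanges the two types. The diagonal cycles are the matrices $\operatorname{diag}(a,t^{l-j}a)$ with entries in $S$. Such a cycle is a boundary if and only if $a\in(t^j,t^{4-l})$. An antidiagonal map to $N_l$ is a diagonal map to a shift of $N_{4-l}$. So the total cohomology has dimension $2\min(j,l,4-j,4-l)$ over $K$. For $j=l=1$ it has the basis $1,s$, which is even. If $j=2$ or $l=2$, it is divided equally between the two parities, because $X\cong\Sigma X$. In particular $\End(X)$ also has the basis $1,s$. On $P$ and $X$ the map $t^2$ is a boundary.

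Let $d_\varepsilon$ be the differential on maps between these objects, and let $\partial$ act on matrix entries. Then $d_\varepsilon f=d_0f+\varepsilon t^3\partial f$, and $d_0$ commutes with $\partial$. Put $\Theta(f)=f+\varepsilon h\,\partial f$, with $h$ taken on the target. Using $d_0h=t^3$, $\partial^2=0$ and $h^2=0$, we find $d_\varepsilon\Theta=\Theta d_0$ and $\Theta^2=\id$. So the morphism spaces have the same dimensions over $k$ for both values of $\varepsilon$.

Every element of $\End(P)$ or $\End(X)$ is now uniquely of the form $\tilde\lambda+\tilde\mu s$ with $\lambda,\mu\in K$, where $\tilde\lambda=\lambda+\varepsilon\partial(\lambda)h$. The map $\lambda\mapsto\tilde\lambda$ is a ring homomorphism. The cycles $s^2=t^2$ and $\tilde\lambda s+s\tilde\lambda=\varepsilon\partial(\lambda)t^2$ are boundaries, since $\partial(\lambda)\in k$. Hence both rings are isomorphic to $K[x]/(x^2)$, with $x$ corresponding to $s$.

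Finally, conjugation by $\tau$ exchanges $h$ and $h'$ on $X$. So it fixes $s$ and sends $\tilde\lambda$ to $\tilde\lambda+\varepsilon\partial(\lambda)s$.
\end{proof}

\end{document}
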